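\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\e}{\varepsilon}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{An inequality for the torsion in a product of elliptic curves}
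\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\bigskip

\noindent\textbf{R\'esum\'e :} Hindry et Ratazzi ont d\'etermin\'e l'exposant de croissance de la torsion d'un produit de courbes elliptiques dans les extensions finies d'un corps de nombres. Nous d\'eduisons leur th\'eor\`eme d'une seule in\'egalit\'e, ind\'ependante des multiplicit\'es des facteurs, qui s'obtient en comptant des plongements de corps.

\bigskip\hrule\bigskip

\noindent\textbf{Abstract:} Hindry and Ratazzi determined the growth exponent of the torsion of a product of elliptic curves over the finite extensions of a number field. We deduce their theorem from a single inequality, which does not involve the multiplicities of the factors and is proved by counting field embeddings.

\bigskip\hrule

\section{Introduction and results}

Fix an abelian variety $A$ of dimension $g\geq1$ over a number field $K$. Each finite extension $L/K$ gives a finite group $A(L)_{\tors}$, and one would like to know how fast its order can grow with $[L:K]$. Masser \cite{Ma} showed that the order is $O([L:K]^{g+\e})$ for every $\e>0$. Ratazzi \cite{Ra} studied the best exponent for varieties with complex multiplication (CM), and Hindry and Ratazzi \cite{HR1} then asked whether the two numbers defined below always agree.

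\begin{defi}
The exponent $\gamma(A)$ is the infimum of the $x>0$ for which $|A(L)_{\tors}|/[L:K]^x$ stays bounded as $L$ runs over the finite extensions of $K$.
\end{defi}

\begin{defi}
Decompose $A$, up to isogeny over $\Qb$, as $\prod_{i=1}^nA_i^{n_i}$ with $n_i\geq 1$ and with simple, pairwise non-isogenous $A_i$. Writing $\MT$ for the Mumford--Tate group, put
\[\alpha(A)=\max_{\emptyset\neq I\subset\{1,\dots,n\}}\frac{2\sum_{i\in I}n_i\dim A_i}{\dim\MT\left(\prod_{i\in I}A_i\right)}.\]
\end{defi}

In what follows $E_1,\dots,E_n$ are elliptic curves over $K$, pairwise non-isogenous over $\Qb$, and $A$ is isogenous over $\Qb$ to $\prod_{i=1}^nE_i^{n_i}$. Every product of elliptic curves over $\Qb$ is of this form for a suitable $K$. We set
\[d_i=1\ \text{ if $E_i$ has CM over $\Qb$},\qquad d_i=3\ \text{ otherwise}.\]
Our purpose is a short proof of the next two statements, both from \cite{HR1}. The first is the easy half of the second.

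\begin{prop}\label{lower}
For such an $A$ one has $\gamma(A)\geq\alpha(A)$.
\end{prop}

\begin{theo}[Hindry--Ratazzi]\label{main}
For such an $A$ one has $\gamma(A)=\alpha(A)$. When all $n_i$ equal $1$ and exactly $r$ of the curves have CM, the common value is $2n/(1+3n)$ for $r=0$ and $2r/(1+r)$ for $r\geq1$.
\end{theo}

The upper bound follows in a few lines from an inequality in which the $n_i$ do not appear. Here and below $\e>0$ is arbitrary, and the constants implied by $\ll$ and $\gg$ depend only on $K$, on $\e$ and on the varieties under consideration.

\begin{theo}\label{key}
Let $L/K$ be a finite extension, and put $h_i=|E_i(L)_{\tors}|$ and $h=\max_ih_i$. Then
\[h\prod_{i=1}^nh_i^{d_i}\ll[L:K]^{2+\e}.\]
\end{theo}

The proof in \cite{HR1} first passes to $\ell$-primary subgroups $H$, using Masser's bound and Serre's independence theorem for abelian varieties. It then determines $K(H)\cap K(\mu_{\ell^\infty})$ up to bounded degree (the ``property $\mu$''). This takes three cases, one of which uses the Bogomolov--Serre theorem on homotheties. The result is carried over to products by a chain of linear disjointness arguments, and a ratio of linear forms in $2n$ variables is maximised, again in three cases. The sequel \cite{HR2} extends this method to products of varieties of type $\mathrm{GSp}$. Le Fourn, Lombardo and Zywina \cite{LLZ} have since proved $\gamma=\alpha$ for all abelian varieties satisfying the Mumford--Tate conjecture. Their theorem is much more general, and rests on integral models of the $\ell$-adic monodromy groups and on index bounds uniform in $\ell$.

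We need none of these steps. To bound $[L:K]$ from below it is enough to exhibit roots of unity in $L$, which the Weil pairing does, and then many embeddings of $L$ that fix them. We get these embeddings by moving the torsion of one curve at a time. No intersection of fields is computed, and the shape of the groups $E_i(L)_{\tors}$ drops out before the multiplicities come in, so that nothing is left to optimise.

Several ingredients come from earlier work. The idea of separating the curves over the cyclotomic field is that of \cite{HR1}. Counting stabilisers at all primes at once is how Breuer \cite{Br} treats a single curve. The commutator argument of Section~\ref{galois} is due to Serre \cite{Se} and Ribet \cite[\S3]{Ri}. For products of CM curves, \cite{HR1} quotes a letter from Serre to Masser. We use a direct norm computation instead; we have not seen the letter and claim no priority for that step. Our contribution is Theorem~\ref{key} and the route through it.

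Section~\ref{reminders} states the classical results we quote, all of which also underlie \cite{HR1}. Section~\ref{reductions} makes the usual reductions and proves Proposition~\ref{lower}. In Section~\ref{galois} we construct automorphisms that move only one curve, and in Section~\ref{proof} we count them and prove both theorems.

\section{Reminders on Mumford--Tate groups and Galois images}\label{reminders}

Embed $\Kb=\Qb$ in $\C$. For an abelian variety $B$, let $V=H^1(B(\C),\Q)$. Among the algebraic $\Q$-subgroups of $\GL_V$ whose complex points contain the image of the Hodge cocharacter, $\MT(B)$ is the smallest. The Hodge group $\Hdg(B)$ is the identity component of $\MT(B)\cap\SL_V$, and has codimension one in $\MT(B)$. For $E_i$ it is a one-dimensional torus in the CM case and $\SL_2$ otherwise, so it has dimension $d_i$.

\begin{theo}[Imai \cite{Im}]
The Hodge group of a product of pairwise non-isogenous complex elliptic curves is the product of their Hodge groups.
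\end{theo}

\noindent This serves only to make $\alpha(A)$ explicit:
\begin{equation}\label{alpha}
\alpha(A)=\max_{I\neq\emptyset}\frac{2\sum_{i\in I}n_i}{1+\sum_{i\in I}d_i}.
\end{equation}

Let $G=\Gal(\Kb/K)$. Its action on the torsion of an elliptic curve $E/K$ gives a representation $\rho_E:G\to\GL_2(\Zh)$. By the Weil pairing, $\det\rho_E$ is the cyclotomic character $\chi$, and a field $L\supset K$ with $E[a]\subset E(L)$ contains $\mu_a$.

\begin{theo}[Serre {\cite[Th\'eor\`emes 3 and 6]{Se}}]\label{serre}
Let $E$ and $E'$ be elliptic curves over $K$ without CM.
\begin{enumerate}
\item The group $\rho_E(G)$ is open in $\GL_2(\Zh)$.
\item If $E$ and $E'$ are not isogenous over $\Kb$, then $(\rho_E,\rho_{E'})(G)$ is open in the group of pairs $(x,x')\in\GL_2(\Zh)^2$ with $\det x=\det x'$.
\end{enumerate}
\end{theo}

\noindent Serre phrases the hypothesis of part 2 in terms of $\ell$-adic representations; it is equivalent to ours by Faltings' isogeny theorem \cite{Fa}. See also \cite[Theorem 1.1]{Lo}.

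For a number field $F$ we write $\Oh_F=\cO_F\otimes\Zh$. We need the main theorem of complex multiplication only for unit id\`eles.

\begin{theo}[{\cite[Theorem II.9.1]{Si}}]\label{cm}
Suppose that $\End_K(E)=\cO_F$ for an imaginary quadratic field $F$, embedded in $K$ by its action on the tangent space. Then $\varprojlim E[m]$ is free of rank one over $\Oh_F$, and $\rho_E$ takes values in $\Oh_F^\times$. If $\sigma\in G$ lifts the Artin symbol of $x\in\Oh_K^\times$, then
\[\rho_E(\sigma)=\zeta\,\mathrm{N}_{K/F}(x)^{-1}\quad\text{for some }\zeta\in\cO_F^\times.\]
\end{theo}

\noindent Note that $\zeta^{12}=1$, and that $u\in\Oh_F^\times$ has determinant $u\bar u$. Finally we recall a standard fact about commutators. Commutator subgroups are always taken to be closed.

\begin{lemma}\label{comm}
If $U$ is an open subgroup of $\SL_2(\Zh)$, then so is $[U,U]$.
\end{lemma}

\begin{proof}
We may assume that $U=\prod_\ell U_\ell$, with $U_\ell$ open in $\SL_2(\Z_\ell)$ and equal to it for almost all $\ell$. Each $[U_\ell,U_\ell]$ is open because $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$. For $\ell\geq5$ the group $\SL_2(\Z_\ell)$ is perfect, since the elementary matrices generate it and are commutators with $\mathrm{diag}(2,1/2)$.
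\end{proof}

\section{Reductions and proof of Proposition \ref{lower}}\label{reductions}

Our statements are unaffected by a finite extension $K'/K$, because $L\subset LK'$ and $[LK':K']\leq[L:K]$. They are also unaffected by isogenies, because a $K$-isogeny $f:B\to B'$ gives $|B(L)_{\tors}|\leq\deg f\cdot|B'(L)_{\tors}|$. So from now on we assume that $A=\prod E_i^{n_i}$, and that for each CM curve $\End_K(E_i)$ is the maximal order $\cO_i=\Z+\Z\theta_i$ of an imaginary quadratic field $F_i\subset K$. The fields $F_i$ are distinct, since two curves with the same CM field are isogenous over $\Qb$. We write $\rho_i=\rho_{E_i}$.

\begin{proof}[Proof of Proposition \ref{lower}]
Take $I$ attaining the maximum in \eqref{alpha}, a prime $\ell$, and $L=K(E_i[\ell]:i\in I)$. The group $\Gal(L/K(\mu_\ell))$ acts on each $E_i[\ell]$, $i\in I$, through a group of order at most $2\ell^{d_i}$. Indeed $|\SL_2(\F_\ell)|\leq\ell^3$, and in the CM case the equation $(x+y\theta_i)(x+y\bar\theta_i)=1$ has at most two solutions $x\in\F_\ell$ for each $y\in\F_\ell$. Hence
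\[[L:K]\leq2^n\ell^{1+\sum_{i\in I}d_i},\qquad|A(L)_{\tors}|\geq\ell^{2\sum_{i\in I}n_i},\]
and we let $\ell$ tend to infinity.
\end{proof}

\section{Galois preliminaries}\label{galois}

The automorphisms that fix all roots of unity, and the torsion of every curve other than $E_i$, form the group
\[G_i=\ker\chi\cap\bigcap_{j\neq i}\ker\rho_j.\]

\begin{prop}\label{move}
\leavevmode
\begin{enumerate}
\item If $E_i$ has no CM, then $\rho_i(G_i)$ has finite index in $\SL_2(\Zh)$.
\item If $E_i$ has CM, there is an integer $c\geq1$ such that $u^c\in\rho_i(G_i)$ for all $u\in\Oh_i^\times$ with $u\bar u=1$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Call a closed normal subgroup $N$ of $G$ \emph{large} if $\rho_i(N)$ contains an open subgroup of $\SL_2(\Zh)$. If $N$ and $N'$ are large, then so is $[N,N']$ by Lemma~\ref{comm}, and so is $N\cap N'\supset[N,N']$. By Theorem~\ref{serre}, the group $G$ is large, as is $\ker\rho_j$ for every other curve $E_j$ without CM. The remaining kernels in the definition of $G_i$ contain $[G,G]$, so they are large too. Hence $G_i$ is large.

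2. View $u$ as an element of $\Oh_K^\times$. If $E_j$ is another CM curve, the nontrivial automorphism of $F_iF_j/F_j$ induces complex conjugation on $F_i$. Therefore
\[\mathrm{N}_{K/F_i}(u)=u^{[K:F_i]},\qquad\mathrm{N}_{K/F_j}(u)=(u\bar u)^{[K:F_iF_j]}=1.\]
Let $\sigma\in G$ be the twelfth power of a lift of the Artin symbol of $u^{-1}$. By Theorem~\ref{cm}, $\rho_i(\sigma)=u^{12[K:F_i]}$, and $\rho_j(\sigma)=1$ for the other CM curves. Also $\chi(\sigma)=\det\rho_i(\sigma)=1$.

It remains to cancel the action on the curves $E_j$ without CM. By part 1 there is an integer $e\geq1$, independent of $u$, such that each of the corresponding groups $\rho_j(G_j)$ contains all $e$-th powers in $\SL_2(\Zh)$. Choose $\tau_j\in G_j$ with $\rho_j(\tau_j)=\rho_j(\sigma)^{-e}$. Then $\sigma^e\prod_j\tau_j$ lies in $G_i$, and its image under $\rho_i$ is $u^c$ with $c=12e[K:F_i]$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{key}}\label{proof}

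We use the elementary estimates $\varphi(m)\gg m^{1-\e}$ and $2^{\omega(m)}\ll m^\e$, where $\varphi$ is Euler's function and $\omega(m)$ counts the primes dividing $m$.

\subsection{Counting on one curve}

\begin{lemma}\label{orbit}
Let $H\simeq\Z/a\Z\times\Z/b\Z$, with $a\mid b$, be a finite subgroup of $E_i(\Kb)$. Let $q$ be the number of distinct maps $H\to E_i(\Kb)$ induced by elements of $G_i$. Then $q\gg ab^2$ if $E_i$ has no CM, and $q\gg b^{1-\e}$ if it has CM. Thus in both cases
\begin{equation}\label{q}
q^2\gg b^{-\e}\,\frac{b}{a}\,|H|^{d_i}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a basis $(P,Q)$ of $E_i[b]$ such that $P$ and $(b/a)Q$ generate $H$.

Suppose that $E_i$ has no CM. By Proposition~\ref{move}, the image of $G_i$ has bounded index in $\SL_2(\Z/b\Z)$, a group of order $b^3\prod_{\ell\mid b}(1-\ell^{-2})\gg b^3$. The elements of $\SL_2(\Z/b\Z)$ that fix $H$ pointwise are the maps $(P,Q)\mapsto(P,Q+tP)$ with $a\mid t$. There are $b/a$ of them, so $q\gg ab^2$.

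Suppose that $E_i$ has CM, and let $W$ be the group of $c$-th powers in $(\cO_i/b\cO_i)^\times$. Each group $(\cO_i\otimes\Z_\ell)^\times$ is the product of $\Z_\ell^2$ and at most two finite cyclic groups, so $(\cO_i/b\cO_i)^\times$ is generated by $4\omega(b)$ elements. Its order is at least $\varphi(b)^2$, whence
\[|W|\geq\varphi(b)^2c^{-4\omega(b)}\gg b^{2-\e}.\]
Let $w\in W$ act on $E_i[b]$ as multiplication by $w/\bar w$. Lifting $w$ to $v^c$ with $v\in\Oh_i^\times$ and applying Proposition~\ref{move} to $u=v/\bar v$, we see that this action is induced by an element of $G_i$. If $w=x+y\theta_i$ fixes $P$ under this action, then $y(\theta_i-\bar\theta_i)P=(w-\bar w)P=0$. Hence $b\mid\Delta y$, where $\Delta=(\theta_i-\bar\theta_i)^2$ is a nonzero integer. This leaves at most $|\Delta|\,b$ pairs $(x,y)$ modulo $b$, so $q\geq|W|/(|\Delta|\,b)\gg b^{1-\e}$.

Finally, $(b/a)|H|^{d_i}$ equals $(ab^2)^2$ when $d_i=3$ and $b^2$ when $d_i=1$, which gives \eqref{q}.
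\end{proof}

\subsection{Counting embeddings}

\begin{proof}[Proof of Theorem \ref{key}]
Write $H_i=E_i(L)_{\tors}\simeq\Z/a_i\Z\times\Z/b_i\Z$ with $a_i\mid b_i$, and let $q_i$ be the number attached to $H_i$ in Lemma~\ref{orbit}. Number the curves so that $h=h_1=a_1b_1$. As $E_1[a_1]\subset H_1$, the field $L$ contains $K'=K(\mu_{a_1})$.

A product $\sigma_1\cdots\sigma_n$ with $\sigma_i\in G_i$ fixes $K'$ and acts on $H_i$ as $\sigma_i$ does. These products therefore give at least $\prod_iq_i$ distinct $K'$-embeddings of $L$ in $\Kb$, and
\begin{equation}\label{degree}
[L:K]=[K':K]\,[L:K']\geq\frac{\varphi(a_1)}{[K:\Q]}\prod_{i=1}^nq_i.
\end{equation}
Square this and apply \eqref{q}, discarding the factors $b_i/a_i\geq1$ for $i\geq2$. Since all the $a_i$ and $b_i$ are at most $h$, we obtain, for every $\e>0$,
\[[L:K]^2\gg h^{-\e}\,a_1^2\,\frac{b_1}{a_1}\prod_{i=1}^nh_i^{d_i}=h^{1-\e}\prod_{i=1}^nh_i^{d_i}\geq\Bigl(h\prod_{i=1}^nh_i^{d_i}\Bigr)^{1-\e}.\qedhere\]
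\end{proof}

\subsection{Combinatorics}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=\alpha(A)$ and $I=\{i:2n_i>\alpha d_i\}$. By \eqref{alpha} we have $\sum_{i\in I}(2n_i-\alpha d_i)\leq\alpha$. As $1\leq h_i\leq h$, it follows that $\prod_{i=1}^nh_i^{2n_i-\alpha d_i}\leq h^\alpha$. Theorem~\ref{key} now gives
\begin{equation}\label{end}
|A(L)_{\tors}|^2=\prod_{i=1}^nh_i^{2n_i}\leq\Bigl(h\prod_{i=1}^nh_i^{d_i}\Bigr)^{\alpha}\ll[L:K]^{(2+\e)\alpha}.
\end{equation}
Thus $\gamma(A)\leq\alpha$, and equality holds by Proposition~\ref{lower}.

Suppose now that all $n_i$ equal $1$. A set of $s$ curves with CM and $t$ without contributes $(2s+2t)/(1+s+3t)$ to \eqref{alpha}. If $r=0$, then $s=0$ and this is largest at $t=n$. If $r\geq1$, put $\beta=2r/(1+r)\geq1$. Then $2s\leq\beta(1+s)$ and $2t\leq3\beta t$, so the ratio is at most $\beta$, with equality at $(s,t)=(r,0)$.
\end{proof}

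\begin{rem}
Let $D=[L:K]$, and suppose that no $E_i$ has CM. Then \eqref{q} holds without the factor $b^{-\e}$. The only remaining loss is $a_1/\varphi(a_1)$, which is $\ll\log\log 3D$ because $\varphi(a_1)\ll D$ by \eqref{degree}. So \eqref{end} becomes $|A(L)_{\tors}|\ll(D\log\log3D)^{\alpha(A)}$. For a single curve this is Breuer's bound \cite[Theorem 1.1]{Br}.
\end{rem}

\end{document}
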